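\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}

\begin{document}
\title{Most recent common ancestors in an evolving exchangeable coalescent:\\
Poisson property, extinctions and time reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In an infinite neutral population whose genealogy is Kingman's
coalescent, the most recent common ancestor (MRCA) changes at the times
of a Poisson process (Pfaffelhuber and Wakolbinger, 2006). We decide
for every $\Xi$-coalescent that has an MRCA whether this is true. Among
the coalescents that come down from infinity it is true for Kingman's
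alone, and among the others it is true in exactly two degenerate cases.
The rate of MRCA changes, on the other hand, equals the pair
coalescence rate for every $\Lambda$-coalescent that comes down from
infinity and has $\Lambda(\{1\})=0$, and the times at which the MRCAs
lived are then Poisson. To show this we prove Labb\'e's conjecture that
two families never die out simultaneously in such a population. The
analogue for $\Xi$-coalescents is false, even without bottlenecks.
Finally, in Kingman's case we strengthen the Poisson property to a time
reversal symmetry of the whole family tree.

\medskip\noindent
\emph{AMS subject classification.} 60J90 (Primary), 60G55, 92D25
(Secondary).\\
\emph{Keywords and phrases.} Exchangeable coalescent, look-down graph,
most recent common ancestor, simultaneous extinction, Burke's theorem.
\end{abstract}

\section{Introduction}
The genealogy of a large haploid population with exchangeable
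reproduction is described by a $\Xi$-coalescent (\cite{MS01},
\cite{Sch00}). Special cases are the $\Lambda$-coalescents, in which
only one group of lineages merges at a time (\cite{Pit99},
\cite{Sag99}), and Kingman's coalescent, in which this group is always
a pair (\cite{Kin82}). We measure time so that two lineages merge at
rate one. Let $A_t$ be the time at which the most recent common
ancestor (MRCA) of the population at time $t$ lived. The \emph{MRCA
process} $(A_t)$ jumps when all but one of the oldest families have
died out. Each jump is described by the time $E$ at which it happens
and the time $B=A_E$ at which the new MRCA lived.

For Kingman's coalescent, Pfaffelhuber and Wakolbinger
\cite[Theorem 2]{PW06} proved that the set $\eta$ of the times $E$ is a
Poisson process of rate one, as is the set of the times $B$. They
compared this with Burke's theorem on the output of a queue
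\cite{Bur56}, and they reported another proof, due to Donnelly and
Kurtz. Dahmer, Knobloch and Wakolbinger \cite{DKW14} extended the result
to the exit times of all lines of the look-down graph of \cite{DK99}.
Further results on Kingman's case are in \cite{SD06}, \cite{DDS10} and
\cite{WW19}, and branching populations are treated in \cite{ER10}. For
$\Lambda$-coalescents, the fixation curves of \cite{PW06} were studied
by Labb\'e \cite{Lab14} and H\'enard \cite{Hen15}. The
Bolthausen--Sznitman coalescent has no MRCA at infinite population
size, but Schweinsberg \cite{Sch12} showed that its centred depth
converges to a process whose jump times are again Poisson. One might
therefore expect the Poisson property to hold quite generally, for
instance for the Beta-coalescents, which interpolate between these two
examples.

Our main result, Theorem \ref{T2}, lists all exchangeable dynamics for
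which $\eta$ is Poisson. Its only assumption is that the MRCA exists.
If the coalescent comes down from infinity, then $\eta$ is Poisson only
in Kingman's case, and a single exponentially distributed waiting time
already forces this case. The reason is given in Theorem \ref{T1}: the
tail of the waiting time contains a second exponential term, which is
proportional to the probability that three individuals belong to three
different oldest families.

The other features of Kingman's case are more robust. In Theorem
\ref{T3} we show that $\eta$ has intensity one, and that the times $B$
are Poisson, for every $\Lambda$-coalescent that comes down from
infinity and has $\Lambda(\{1\})=0$. What has to be excluded is that
two families die out at the same instant. Labb\'e \cite{Lab14} excluded
this under a regular variation assumption and conjectured that the
assumption is unnecessary; see also \cite{ALS18}. We prove his
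conjecture, and we show by an example that it does not extend to
$\Xi$-coalescents without bottlenecks.

Burke's theorem is usually explained by the reversibility of the queue.
Theorem \ref{T4} supplies the corresponding symmetry in Kingman's case.
In particular, the point process of the pairs $(E,B)$ is invariant in
law under $(E,B)\mapsto(-B,-E)$.

Section \ref{S2} sets up the model. The results are stated in Sections
\ref{S3}--\ref{S5}, a consequence for population genetics is noted in
Section \ref{S6}, and the four theorems are proved in Sections
\ref{S7}--\ref{S10}.

\section{The MRCA process under exchangeable reproduction}\label{S2}

\subsubsection*{The look-down graph}
We use the look-down construction of \cite{DK99} and \cite{BBM09},
written in terms of partitions as in \cite{Lab14}. Put
$[n]:=\{1,\dots,n\}$. The blocks of a partition of $\mathbb N$ are
numbered in the order of their least elements, and $i\sim j$ means that
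$i$ and $j$ are in the same block. Let $\pi_{ij}$ be the partition
whose only non-singleton block is $\{i,j\}$. For
$x=(x_1\ge x_2\ge\dots\ge0)$ with $0<|x|:=\sum_l x_l\le1$, let $Q_x$ be
the paintbox distribution: the integers independently fall into box $l$
with probability $x_l$, and remain singletons with probability $1-|x|$.
The dynamics is specified by a measure
\[
 \mu=\kappa\sum_{i<j}\delta_{\pi_{ij}}+\int Q_x\,\nu(dx),\qquad
 \mu(1\sim2)=\kappa+\int\sum_l x_l^2\,\nu(dx)=1 .
\]
In the \emph{$\Lambda$-case}, $\nu$ is carried by $\{x_2=0\}$ and
$\Lambda=\kappa\delta_0+x_1^2\,\nu(dx_1)$. \emph{Kingman's case} is
$\nu=0$. It is characterised by the vanishing of
\[
 q:=\mu(1\sim2\sim3)=\int\sum_l x_l^3\,\nu(dx).
\]
We say that a partition \emph{affects} $[n]$ if $i\sim j$ for some
$i<j\le n$, and write $\lambda_n\le\binom n2$ for the $\mu$-measure of
these partitions. Thus $\lambda_2=1$ and $\lambda_3=3-2q$.

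The reproduction events are the points $(t,\pi)$ of a Poisson process
with intensity $dt\otimes\mu$, $t\in\mathbb R$. At such an event, the
levels in the $i$-th block of $\pi$ are filled with offspring of the
individual that had level $i$ at time $t-$. Composing the events in
$(s,t]$ gives the level $X_s^t(j)\le j$ of the ancestor at time $s$ of
the individual $(t,j)$. The map $X_s^t$ sends initial segments of
$\mathbb N$ onto initial segments. Following \cite{PW06}, put
\[
 C_s^t:=\sup_j X_s^t(j),\qquad Y_s^t(i):=\inf\{j:X_s^t(j)=i\},
\]
with $\inf\emptyset=\infty$. So $C_s^t$ is the number of ancestors at
time $s$ of the population at time $t$. We call $t\mapsto Y_s^t(i)$ the
\emph{line} from $(s,i)$. It is nondecreasing and right-continuous, and
it \emph{exits} when it reaches $\infty$. Lines keep their strict order
until they exit, and for $r\le s\le t$
\begin{equation}\label{flow}
 Y_r^t=Y_s^t\circ Y_r^s,\qquad
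 C_r^t\le\min(C_r^s,C_s^t),\qquad
 \{Y_s^t(i)<\infty\}=\{C_s^t\ge i\}.
\end{equation}
The exit time $\tau_k$ of the line from $(0,k)$ is the time at which
the offspring of $(0,k)$ dies out. We have
$\infty=\tau_1\ge\tau_2\ge\cdots$, and we put $\tau_\infty:=0$.

\subsubsection*{Two regimes}
The genealogy back from time $0$ is a $\Xi$-coalescent. We write $N_t$
for its number of blocks and $T:=\inf\{t:N_t=1\}$ for its depth. Then
$C_0^t$ is distributed like $N_t$, and $\tau_2$ like $T$. \emph{We
assume throughout that the MRCA exists, that is, $T<\infty$ a.s.}

A \emph{bottleneck} is an event whose partition has finitely many
blocks. Let $\beta\in[0,\infty]$ be the rate of bottlenecks. The
coalescent \emph{comes down from infinity} if $N_t<\infty$ a.s.\ for
all $t>0$. By \cite{Sch00} (Lemma 31 and the accompanying discussion),
it does so if $\beta=\infty$, while for $\beta=0$ either it does so or
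$N_t=\infty$ a.s.\ for all $t$. Applying the latter statement to $\mu$
with the bottlenecks removed, we are left with two regimes:
\begin{enumerate}
\item[(I)] the coalescent comes down from infinity;
\item[(II)] $0<\beta<\infty$, and without the bottlenecks the
  coalescent would keep infinitely many blocks forever.
\end{enumerate}

\subsubsection*{Entrance and exit times}
Let $\dots<B_0\le0<B_1<\cdots$ be the times of the events with
$1\sim2$. They form a Poisson process of rate one. The line from
$(B_{n-1},2)$ stays at level $2$ until time $B_n$. Let $E_n$ be its
exit time, so that $B_n\le E_n\le E_{n+1}<\infty$. For
$B_{n-1}\le s<B_n$ and $t\ge s$, \eqref{flow} shows that $C_s^t=1$ if
and only if $t\ge E_n$. Hence
\begin{equation}\label{A}
 A_t:=\sup\{s\le t:C_s^t=1\}=B_n\qquad\text{for }E_n\le t<E_{n+1}.
\end{equation}
The set of MRCA changes and the \emph{MRCA point process} are therefore
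\[
 \eta:=\{E_n:n\in\mathbb Z\},\qquad
 \mathcal F:=\{(E_n,B_n):E_n<E_{n+1}\}.
\]
Counted with multiplicity, the $E_n$ are a stationary displacement of
the $B_n$ and so have intensity one. Thus the intensity $\rho$ of the
set $\eta$ is at most one, with equality if and only if the $E_n$ are
a.s.\ distinct.

Let $J\in\{3,4,\dots,\infty\}$ be the least integer outside the first
block in the event at time $B_1$. This event moves the line at level
$2$ to level $J$. Hence
\begin{equation}\label{J}
 \text{given $J=j$, the pair $(E_1-B_1,E_2-B_1)$ is distributed like
 $(\tau_j,\tau_2)$.}
\end{equation}
Since $\PP[J=3]=1-q$, it follows that
\begin{equation}\label{crit}
 q<1\ \text{ and }\ \PP[\tau_2=\tau_3]>0\quad\Longrightarrow\quad\rho<1 .
\end{equation}

\section{Waiting for the next MRCA}\label{S3}
Let $W:=\min(\eta\cap(0,\infty))$ be the waiting time for the next
MRCA. The \emph{oldest families} at time $0$ are the classes of levels
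with the same value of $X_{A_0}^0$. They form the state of the
coalescent just before time $T$, which is an exchangeable partition
with at least two blocks. Put
\[
 \gamma:=\PP[\,1,2,3\text{ belong to three different oldest families}\,].
\]

\begin{theorem}\label{T1}
Assume that the coalescent comes down from infinity. Then
$1<\lambda_3<\lambda_4$, and the following holds.
\begin{enumerate}
\item There are constants $c,c'\in(0,\infty)$ such that for every
  $r<\lambda_4$
  \begin{equation}\label{tail}
   \PP[W>t]=c\,e^{-t}-c'\gamma\,e^{-\lambda_3t}+O(e^{-rt}),
   \qquad t\to\infty .
  \end{equation}
  Moreover, $\gamma=0$ if and only if the coalescent is Kingman's.
\item For every $t\ge0$,
  $\ \lim_{u\to\infty}\PP[W>t\mid A_0\le-u]=e^{-t}$.
\end{enumerate}
\end{theorem}

The next theorem covers both regimes.

\begin{theorem}\label{T2}
For every exchangeable dynamics with $T<\infty$ a.s., the following
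statements are equivalent.
\begin{enumerate}
\item[(i)] $\eta$ is a Poisson process.
\item[(ii)] $W$ is exponentially distributed.
\item[(iii)] One of the following holds:
 \begin{enumerate}
 \item[(a)] the coalescent is Kingman's;
 \item[(b)] the coalescent does not come down from infinity, and every
   bottleneck has a single block;
 \item[(c)] every event has exactly two blocks.
 \end{enumerate}
\end{enumerate}
If the coalescent comes down from infinity, then (i) and (ii) are
equivalent to (a), and also to the independence of $W$ and $A_0$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item That (a) implies (i) and the independence of $W$ and $A_0$ is
  the result of \cite[Theorem 2 and Section 3]{PW06}. The rate of
  $\eta$ is $1$ in cases (a) and (c), and $\beta$ in case (b).
\item For the Beta$(2-\alpha,\alpha)$-coalescent with $1<\alpha<2$ we
  have $\lambda_3=1+\alpha$. So $\PP[W>t]$ contains a negative multiple
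  of $e^{-(1+\alpha)t}$, and $\eta$ is not Poisson.
\item The Poisson process found in \cite{Sch12} for $\alpha=1$ arises
  as a limit from finite populations in a case where $T=\infty$. We do
  not classify such limits.
\end{enumerate}
\end{remark}

\section{One extinction at a time}\label{S4}
By \eqref{A}, the individual $(B_n,1)$ fails to become an MRCA exactly
when $E_n=E_{n+1}$. Lines never meet at a finite level, but this does
not prevent two of them from reaching infinity together.

\begin{theorem}\label{T3}
Consider a $\Lambda$-coalescent that comes down from infinity, with
$\Lambda(\{1\})=0$.
\begin{enumerate}
\item Almost surely $\tau_2>\tau_3>\tau_4>\cdots$.
\item Almost surely $\mathcal F=\{(E_n,B_n):n\in\mathbb Z\}$. Thus the
  times at which the MRCAs lived form a Poisson process of rate one,
  and $\eta$ has intensity one.
\item $\eta$ is a renewal process if and only if $\Lambda=\delta_0$.
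\end{enumerate}
\end{theorem}

A bottleneck kills infinitely many families at once, so the condition
$\Lambda(\{1\})=0$ cannot be dropped. For general $\Xi$, bottlenecks are
not the only obstruction.

\begin{proposition}\label{Pex}
There is a $\Xi$-coalescent without bottlenecks which comes down from
infinity and for which $\PP[\tau_2=\tau_3]>0$ and $\rho<1$.
\end{proposition}

\begin{remark}
\begin{enumerate}
\item Assertion 1 is the conjecture of \cite[Section 1.2]{Lab14} for
  coalescents that come down from infinity. In the language of that
  paper, the $\Lambda$-Fleming--Viot process has an infinite sequence
  of Eves. Labb\'e showed that this event has probability $0$ or $1$,
  and that the probability is $1$ if $y\mapsto\Lambda([0,y))$ is
  regularly varying at $0$ with index in $[0,1)$.
\item Assertion 1 is a hypothesis in Labb\'e's pathwise construction
  of the look-down graph from a flow of bridges, and in the description
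  of the allele frequencies at extinction times in \cite{ALS18}. Both
  therefore hold for all $\Lambda$ as in Theorem \ref{T3}.
\item The proof of Theorem \ref{T3} applies to any $\Xi$-coalescent
  with $\beta=0$ that has a deterministic speed in the sense of
  \eqref{speed} below. We do not know whether assertion 3 extends to
  all $\Xi$-coalescents that come down from infinity.
\end{enumerate}
\end{remark}

\section{Time reversal in Kingman's case}\label{S5}
Now let $\nu=0$. An event $(s,\pi_{ik})$ with $i<k$ starts a new line
$G$ from $(s,k)$. Write $b(G):=s$ for its birth time, $k(G):=k$ for its
birth level and $d(G)$ for its exit time. The \emph{mother} of $G$ is
the line at level $i$ at time $s$, and the \emph{lifetime} of $G$ is
the interval $(b(G),d(G))$. Level $1$ carries the immortal line, whose
lifetime is $(-\infty,\infty)$. The set of all lifetimes, together with
the mother relation, is the \emph{family tree} of the population. It
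determines the genealogy at all times.

\begin{theorem}\label{T4}
\begin{enumerate}
\item In Kingman's case, the law of the family tree does not change if
  every lifetime $(b,d)$ is replaced by $(-d,-b)$ and the mother
  relation is kept. In particular,
  \begin{equation}\label{rev}
   \{(-B,-E):(E,B)\in\mathcal F\}\ \text{ is distributed like }\ \mathcal F,
  \end{equation}
  and the fields $(C_s^t)_{s<t}$ and $(C_{-t}^{-s})_{s<t}$ have the
  same finite-dimensional distributions.
\item Among the coalescents of Theorem \ref{T3}, only Kingman's
  satisfies \eqref{rev}.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Projecting \eqref{rev} on the first coordinate gives back the
  Poisson property of $\eta$. Putting $s=0$ in the symmetry of $C$
  gives the identity in law between the number of surviving alleles
  and the block counting process in \cite{ALS18}, at infinite
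  population size.
\item The probabilistic input for assertion 1 is
  \cite[Proposition 1]{DKW14}. What we add is a pathwise duality: the
  birth times are recovered from the exit times by running the
  look-down rule backwards. Analogous symmetries are known for
  quadratic branching populations, for the numbers of ancestors
  \cite{BD16} and for the Brownian tree \cite{AD18}. The time-reversed
  dynamics of tree shapes in a finite Moran model is studied in
  \cite{WW19}.
\end{enumerate}
\end{remark}

\section{A consequence for population genetics}\label{S6}
Let neutral mutations fall on every level at rate $\theta/2$, each at a
new site. As observed in \cite{PW06}, the mutations that eventually
become fixed are those on level $1$. In the setting of Theorem
\ref{T3}, the ones fixed at time $E_n$ are exactly those that fell on
level $1$ between $B_{n-1}$ and $B_n$. Seen from a typical MRCA change,
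the numbers of substitutions at the successive changes are therefore
independent and geometric, with weights
\[
 \frac{2}{2+\theta}\Big(\frac{\theta}{2+\theta}\Big)^k,\qquad k=0,1,\dots,
\]
and the times with at least one substitution have intensity
$\theta/(2+\theta)$. Hence the sizes and the rate of the clusters of
substitutions, which Watterson \cite{Wat82} studied in Kingman's case,
are the same for all these $\Lambda$.

\section{Proof of Theorem \ref{T1}}\label{S7}
The first lemma holds in both regimes. Let $M:=Y_{A_0}^0(2)$ be the
lowest level outside the oldest family of level $1$, and put
$h(n):=\PP[M\le n]$. Thus $h(1)=0$ and $h(\infty)=1$.

\begin{lemma}\label{Lh}
We have $\PP[W>t]=\EE[h(N_t)]$, $\ h(2)>0$ and
$\ 3h(2)-2h(3)=\gamma$.
\end{lemma}
\begin{proof}
By \eqref{A}, $W$ is the exit time of the line from $(A_0,2)$, which
passes through $(0,M)$. So $\{W>t\}=\{M\le C_0^t\}$. The variable $M$
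depends on the events up to time $0$, and $C_0^t$ on those in $(0,t]$.
This gives the first claim.

Next, $h(n)$ is the probability that $[n]$ meets at least two oldest
families. By exchangeability, $h(2)=0$ would mean that there is only
one such family, which is impossible. Let $\gamma'$ be the probability
that $[3]$ meets exactly two of them. Then $h(3)=\gamma'+\gamma$.
Counting the separated pairs in $[3]$ gives $3h(2)=2\gamma'+3\gamma$.
\end{proof}

For the rest of this section the coalescent comes down from infinity.
Put $U:=\inf\{t:N_t\le3\}$.

\begin{lemma}\label{LU}
The sequence $(\lambda_n)$ is strictly increasing, $\PP[N_U=3]>0$, and
$\EE[e^{rU}]<\infty$ for $r<\lambda_4$.
\end{lemma}
\begin{proof}
Let $a_n$ be the $\mu$-measure of the partitions that agree with
$\pi_{12}$ on $[n]$. It is nonincreasing in $n$, and
$\lambda_{n+1}-\lambda_n=na_{n+1}$ by exchangeability. If some $a_n$
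were zero, then $\mu$ would have finite total mass
$\lim_n\lambda_n$, and $N$ would stay infinite for a positive time.
Hence all $a_n$ are positive, and $(\lambda_n)$ is strictly increasing.
The chain $N$ jumps from $n$ to $n-1$ at rate $\binom n2a_n>0$, and
$\PP[3\le N_1<\infty]\ge e^{-\lambda_3}$. So $\PP[N_U=3]>0$.

Choose $m$ with $\PP[N_1>m]\le e^{-\lambda_4}$. By \eqref{flow} and
the independence of disjoint time intervals,
$\PP[N_k>m]\le e^{-\lambda_4k}$ for $k\in\mathbb N$. Thus the time at
which $N$ enters $[m]$ has exponential moments of all orders
$r<\lambda_4$. Between this time and $U$ there are at most $m$ holding
times, each with rate at least $\lambda_4$.
\end{proof}

By Lemma \ref{LU}, the constants
\[
 c_2:=\EE\big[e^U\big(1_{\{N_U=2\}}+\tfrac32\,1_{\{N_U=3\}}\big)\big],
 \qquad c_3:=\EE\big[e^{\lambda_3U}1_{\{N_U=3\}}\big]
\]
are positive and finite.

\begin{lemma}\label{Lg}
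For every bounded $g:\mathbb N\to\mathbb R$ with $g(1)=0$ and every
$r<\lambda_4$,
\[
 \EE[g(N_t)]=c_2\,g(2)\,e^{-t}
  -c_3\big(\tfrac32g(2)-g(3)\big)e^{-\lambda_3t}+O(e^{-rt}).
\]
\end{lemma}
\begin{proof}
We may assume $r\ge\lambda_3$. The chain jumps from $3$ to $2$ at rate
$3a_3$, and $\lambda_3-1=2a_3$. Started from $3$, it is therefore in
state $2$ at time $s$ with probability
$\frac32(e^{-s}-e^{-\lambda_3s})$. The factor $\frac32$ does not depend
on $\mu$. So the expectation of $g(N_s)$, when $N$ starts from $n\le3$,
is $\Psi(n,s)$, where
\[
 \Psi(1,s)=0,\qquad \Psi(2,s)=g(2)e^{-s},\qquad
 \Psi(3,s)=\tfrac32g(2)e^{-s}-\big(\tfrac32g(2)-g(3)\big)e^{-\lambda_3s}.
\]
Use the same formulas for $s<0$. The strong Markov property gives
\[
 \EE[g(N_t)]=\EE[\Psi(N_U,t-U)]
 +\EE\big[\big(g(N_t)-\Psi(N_U,t-U)\big)1_{\{U>t\}}\big].
\]
The first expectation on the right equals the two main terms. The
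second is bounded in absolute value by a constant times
$\EE[e^{r(U-t)}]$.
\end{proof}

\subsubsection*{Completion of the proof of Theorem \ref{T1}}
Lemmas \ref{Lh} and \ref{Lg} give \eqref{tail} with $c=c_2h(2)$ and
$c'=c_3/2$. In Kingman's case there are exactly two oldest families, so
$\gamma=0$. In all other cases $q>0$. The state of the coalescent at
time $U$ is exchangeable and has three blocks with positive
probability. Hence, with positive probability, it has three blocks and
separates $1$, $2$ and $3$. Given this, all three blocks merge at the
next jump with probability $q/\lambda_3$. Thus $\gamma>0$.

For assertion 2, note that $\{A_t\le-u\}=\{C_{-u}^t\ge2\}$ and
$\{W>t\}=\{A_t=A_0\}$. If $C_{-u}^0=2$ and $C_{-u}^t\ge2$, then the
populations at times $0$ and $t$ have the same two ancestors at time
$-u$, so $A_t=A_0$. Therefore
\[
 \PP[N_{u+t}\ge2]-\PP[N_u\ge3]\le\PP[W>t,\,A_0\le-u]\le\PP[N_{u+t}\ge2].
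\]
By Lemma \ref{Lg},
\begin{equation}\label{Ttail}
 \PP[T>u]=\PP[N_u\ge2]\sim c_2e^{-u},\qquad \PP[N_u\ge3]=o(e^{-u}).
\end{equation}
Dividing by $\PP[A_0\le-u]=\PP[N_u\ge2]$ completes the proof. \qed

\section{Proof of Theorem \ref{T2}}\label{S8}
It is clear that (i) implies (ii).

\subsubsection*{Proof that (iii) implies (i)}
Case (a) is \cite[Theorem 2]{PW06}.

In case (b), consider the graph with the bottlenecks removed. There
$C_s^t=\infty$ a.s.\ for all rational $s<t$, and hence by monotonicity
for all $s<t$. In the original graph, $C_s^t$ therefore equals $1$ if
$(s,t]$ contains a bottleneck, and $\infty$ otherwise. So $\eta$ is the
Poisson process of the bottleneck times.

In case (c), $\mu$ is finite, because $Q_x(1\sim2)\ge\frac12$ when
$x_1+x_2=1$. List the events in order as $(t_k,\pi_k)$. An event with
$1\sim2$ moves the line at level $2$ to a finite level $\ge3$, and this
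line exits at the next event. So
$\eta=\{t_{k+1}:1\sim2\text{ in }\pi_k\}$. Given the times, the marks
$\pi_k$ are i.i.d. Hence $\eta$ is an independent thinning of a Poisson
process.

\subsubsection*{Regime (I)}
Cases (b) and (c) belong to regime (II). If $W$ is exponential, the
leading term of \eqref{tail} shows that its parameter is $1$ and that
$c=1$. The next term then shows that $\gamma=0$, so (a) holds. If $W$
and $A_0$ are independent, then $W$ is exponential by Theorem
\ref{T1}.2. Conversely, $W$ and $A_0$ are independent in case (a) by
\cite[Section 3]{PW06}.

\subsubsection*{Regime (II)}
Suppose that $W$ is exponential and that neither (b) nor (c) holds. The
parameter of $W$ is $\lim_{t\downarrow0}\PP[W\le t]/t$, which equals
the intensity $\rho$ of the simple stationary point process $\eta$
(Korolyuk's theorem). We obtain a contradiction by showing that
\[
 \rho\ge\min(\beta,1),\qquad \rho<\beta,\qquad \rho<1 .
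\]

Let $\beta_m$ be the rate of events with at most $m$ blocks, so that
$\beta_m\uparrow\beta$. After the first such event the coalescent has
at most $m$ blocks. The probability that these need more than time $t$
to merge is at most $\binom m2e^{-t}$. Hence $\EE[e^{rT}]<\infty$ for
all $r<\min(\beta,1)$. As $W=\tau_M\le\tau_2$, this gives
$\rho\ge\min(\beta,1)$.

Since (b) fails, bottlenecks with at least two blocks occur at a
positive rate. So $\PP[2\le N_t<\infty]>0$ for $t>0$, and Lemma
\ref{Lh} gives
\[
 e^{-\rho t}\ge\PP[N_t=\infty]+h(2)\,\PP[2\le N_t<\infty]>e^{-\beta t}.
\]
Thus $\rho<\beta$.

The same bottlenecks show that $1-q=\mu(1\sim2\not\sim3)>0$. By
\eqref{crit} it remains to prove that $\PP[\tau_2=\tau_3]>0$. This is
clear if events with a single block occur. Otherwise, since (c) fails,
events with at least three blocks occur, so $\kappa>0$ or
$\nu(x_1+x_2<1)>0$. Fix $m\ge2$ with $\beta_m>0$ and consider the
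successive events after time $0$ that affect $[m+3]$. Their partitions
are i.i.d., and no other event moves a line whose level is in $[m+3]$.

If $\kappa>0$, then with positive probability the first $m$ of these
partitions equal $\pi_{12}$. They move the lines from levels $2,3$ to
levels $m+2,m+3$. If $\nu(x_1+x_2<1)>0$, then with positive probability
the first partition restricts to $\{[m],\{m+1\},\{m+2\}\}$ on $[m+2]$.
It moves the two lines to levels $m+1,m+2$. In both cases the next
partition has at most $m$ blocks with positive probability, and then
both lines exit at this event. \qed

\section{Proof of Theorem \ref{T3} and Proposition \ref{Pex}}\label{S9}

\subsubsection*{Extinction times in terms of frequencies}
Assume that $\beta=0$ and that the coalescent comes down from infinity.
Give the individuals at time $0$ the colours $1,2,3$ independently,
with probabilities $p=(p_1,p_2,p_3)$, where $p_1,p_2>0$. Colours are
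inherited. We use the following facts from \cite{DK99} and
\cite{BBM09}. For each fixed $t$ the colours at time $t$ are
exchangeable. Their frequencies $V_t=(V^1_t,V^2_t,V^3_t)$ form a
c\`adl\`ag strong Markov process, the three-type Fleming--Viot process.
It is a martingale, and its generator acts on smooth functions $f$ by
\begin{equation}\label{gen}
 \frac\kappa2\sum_{i,j}p_i(\delta_{ij}-p_j)\partial_i\partial_jf(p)
 +\int\EE\Big[f\Big((1-|x|)p+\sum_l x_le_{\xi_l}\Big)-f(p)\Big]\nu(dx).
\end{equation}
Here the $e_i$ are the unit vectors and the $\xi_l$ are i.i.d.\ with
law $p$. We write $\PP_p$ to indicate the initial value.

Being a nonnegative martingale, $V^i$ vanishes from time
$\zeta_i:=\inf\{t:V^i_t=0\text{ or }V^i_{t-}=0\}$ on. For fixed $t$,
de Finetti's theorem shows that a.s.\ $V^i_t=0$ if and only if no
individual has colour $i$ at time $t$. If $K_i$ denotes the lowest
level with colour $i$ at time $0$, it follows that
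\begin{equation}\label{zetatau}
 \zeta_i=\tau_{K_i}\quad\text{a.s.}
\end{equation}
Put $\zeta:=\max(\zeta_1,\zeta_2)$. As the initial colours are
independent of the graph,
\begin{equation}\label{dual}
 \PP_p[\zeta_i\le t]=\EE\big[(1-p_i)^{N_t}\big],\qquad
 \PP_p[\zeta\le t]=\EE\big[(1-p_1-p_2)^{N_t}\big].
\end{equation}

Let $S:=V^1+V^2$ and $\sigma_m:=\inf\{t:S_t\le1/m\}$. Since $\beta=0$,
$\nu$-almost every $x$ has $|x|<1$ or infinitely many positive entries.
By \eqref{gen}, $S$ therefore does not jump from a positive value to
$0$. Also, $S$ is bounded away from $0$ on compact subsets of
$[0,\zeta)$. Hence a.s.
\begin{equation}\label{announce}
 \sigma_m\uparrow\zeta,\qquad\text{and}\qquad
 \sigma_m<\zeta\ \text{ for all $m$ on }\{\zeta<\infty\}.
\end{equation}

\subsubsection*{Proof of 1.}
By \cite[Theorem 1]{BBL10}, for every $\Lambda$-coalescent that comes
down from infinity there is a continuous decreasing function $v$ with
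$v(0+)=\infty$ such that
\begin{equation}\label{speed}
 N_t/v(t)\to1\quad\text{a.s. as }t\downarrow0 .
\end{equation}
We need no further property of $v$. The next lemma says that two rare
colours have a fixed chance of dying out at different times, whatever
the ratio of their frequencies.

\begin{lemma}\label{Lsep}
There is an $\varepsilon>0$ such that $\PP_p[\zeta_1=\zeta_2]\le\frac45$
whenever $p_1,p_2>0$ and $p_1+p_2\le\varepsilon$.
\end{lemma}
\begin{proof}
Put $s:=p_1+p_2$. By symmetry we may assume $p_1\le s/2$. For small $s$
choose $t(s)$ with $v(t(s))=1/s$. By \eqref{dual},
\[
 \PP_p[\zeta_1\le t(s)<\zeta_2]
 \ge\EE\big[(1-s/2)^{N_{t(s)}}-(1-s)^{N_{t(s)}}\big].
\]
The right-hand side depends only on $s$. As $s\downarrow0$ we have
$t(s)\to0$, and so $sN_{t(s)}\to1$ a.s. By dominated convergence the
right-hand side tends to $e^{-1/2}-e^{-1}>\frac15$.
\end{proof}

Take $p=(\frac13,\frac13,\frac13)$, and let $(\mathcal H_t)$ be the
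usual augmentation of the filtration of $V$. Put
$D:=\{\zeta_1=\zeta_2<\infty\}$. By \eqref{announce}, up to a null set
\[
 D=\Big\{\sup_m\sigma_m<\infty\Big\}\cap
   \bigcap_m\big\{V^1_{\sigma_m}>0,\ V^2_{\sigma_m}>0\big\}.
\]
So $D$ belongs to the $\sigma$-field generated by the
$\mathcal H_{\sigma_m}$, and L\'evy's zero-one law gives
$\PP_p[D\mid\mathcal H_{\sigma_m}]\to1_D$ a.s.

Let $m\ge1/\varepsilon$. The conditional probability
$\PP_p[D\mid\mathcal H_{\sigma_m}]$ vanishes unless $\sigma_m<\infty$
and both colours are present at time $\sigma_m$. In the remaining case
it is at most $\frac45$, by the strong Markov property and Lemma
\ref{Lsep}. Hence $1_D\le\frac45$ a.s., that is, $\PP_p[D]=0$.

For $k\ge2$ the event $\{K_1=k,\,K_2=k+1\}$ has positive probability
and is independent of the graph, and $\tau_k<\infty$ a.s. So
\eqref{zetatau} gives $\PP[\tau_k=\tau_{k+1}]=0$.

\subsubsection*{Proof of 2.}
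Since $\Lambda(\{1\})=0$, the level $J$ in \eqref{J} is finite a.s.
Assertion 1 thus gives $E_1<E_2$ a.s. Every $B_n$ is the first of these
points after some rational time. By stationarity, a.s.\
$E_n<E_{n+1}$ for all $n$.

\subsubsection*{Proof of 3.}
Let $\PP^0$ be the Palm measure of the point process $\{B_n\}$, under
which $B_0=0$. By assertion 2, $B_n\mapsto E_n$ is an increasing
bijection onto $\eta$ that commutes with time shifts. Hence the gaps
$E_{n+1}-E_n$ have under $\PP^0$ the Palm distribution of the gaps of
$\eta$.

Fix $0<r<1$. For $n\ge1$ we have $E_n-E_0\le B_n+(E_{n+1}-B_n)$, and
the last bracket is independent of $B_n$ and distributed like $T$. By
\eqref{Ttail}, $\EE[e^{rT}]<\infty$. Next, choose $k\ge1$ with
$\PP^0[E_0\le B_k]>0$. The event $\{E_0\le B_k\}$ depends only on the
graph up to time $B_k$, and on it $E_n-E_0\ge B_n-B_k$. For $n\ge k$ we
obtain
\[
 \PP^0[E_0\le B_k]\,(1-r)^{-(n-k)}\le\EE^0\big[e^{r(E_n-E_0)}\big]
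 \le\EE[e^{rT}]\,(1-r)^{-n}.
\]
If $\eta$ is a renewal process, the middle term equals
$\EE^0[e^{r(E_1-E_0)}]^n$. Taking $n$-th roots gives
$\EE^0[e^{r(E_1-E_0)}]=(1-r)^{-1}$ for all $0<r<1$. So the gaps are
standard exponential, $\eta$ is Poisson, and $\Lambda=\delta_0$ by
Theorem \ref{T2}. The converse is again \cite[Theorem 2]{PW06}. \qed

\subsubsection*{Proof of Proposition \ref{Pex}}
Put $n_j:=2^{2^j}$ and $\varepsilon_j:=1/n_j$. Let $x^{(j)}$ have $2^j$
equal positive entries with sum $1-\varepsilon_j$. Take $\kappa=0$ and
$\nu=\sum_{j\ge1}\delta_{x^{(j)}}$. Then
$\mu(1\sim2)\le\sum_j2^{-j}<\infty$. Normalising $\mu$ only changes the
time unit, so we keep the present unit in the estimates. There are no
bottlenecks, since $|x^{(j)}|<1$.

We first show that the coalescent comes down from infinity. Let $m\ge2$
and $m+1\le j\le2^m-1$, and let an event of type $j$ act on at most
$n_{m+1}$ lineages. At most $2^j\le n_m/2$ lineages come out of the
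boxes. The number of lineages that remain singletons has mean at most
$1$, so it is at most $n_m/2$ with probability at least $\frac12$.
Hence the block counting process leaves $(n_m,n_{m+1}]$ at rate at
least $(2^m-m-1)/2$. From any finite state, the expected time to reach
$[n_m]$ is thus at most $\sum_{l\ge m}2/(2^l-l-1)$. This bound tends to
$0$ as $m\to\infty$, so $\PP[N_t>n_m]\to0$ for every $t>0$.

Now start $V$ in $p=(s/2,s/2,1-s)$ and consider $R:=V^1/S$ before time
$\zeta$. In an event of type $j$, the number $Z$ of parents with colour
$1$ or $2$ is binomial with parameters $2^j$ and $S$. Given $Z$, the
number $Z'$ of parents with colour $1$ is binomial with parameters $Z$
and $R$. Here $S$ and $R$ denote the values before the event. The jump
of $R$ is
\[
 \Delta R=\frac{(1-\varepsilon_j)2^{-j}(Z'-ZR)}
 {\varepsilon_jS+(1-\varepsilon_j)2^{-j}Z}.
\]
It vanishes if $Z=0$. Given $Z\ge1$, it has mean zero and variance at
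most $1/(4Z)$. Using $1/Z\le\min(Z,\,2/(Z+1))$ for $Z\ge1$, we get
\[
 \sum_{j\ge1}\EE\big[(\Delta R)^2\big]
 \le\frac14\sum_{j\ge1}\min\Big(2^jS,\frac2{2^jS}\Big)
 \le\frac14(2+4)=\frac32 .
\]
The function $p_1/(p_1+p_2)$ is bounded and smooth on
$\{p_1+p_2>0\}$, and $V$ and its left limits stay in this set up to
time $\sigma_m$. By It\^o's formula, $R_{t\wedge\sigma_m}$ is therefore
a martingale with $\EE_p[(R_{t\wedge\sigma_m}-\frac12)^2]\le\frac32t$.
On $\{\zeta_1\ne\zeta_2,\ \zeta\le t\}$ we have
$R_{t\wedge\sigma_m}\in\{0,1\}$ for all large $m$, by \eqref{announce}.
Fatou's lemma gives
\[
 \PP_p[\zeta_1\ne\zeta_2,\ \zeta\le t]\le6t .
\]
Take $t=\frac1{12}$. By \eqref{dual}, $\PP_p[\zeta\le t]>\frac12$ for
small $s$. Hence $\PP_p[\zeta_1=\zeta_2<\infty]>0$, and by
\eqref{zetatau} there are $2\le k<l$ with $\PP[\tau_k=\tau_l]>0$.

If $(k,l)\ne(2,3)$, then with positive probability the first event
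after time $0$ that affects $[3]$ restricts to
$\{[l]\setminus\{k,l\},\{k\},\{l\}\}$ on $[l]$. It moves the lines from
levels $2,3$ to levels $k,l$. So $\PP[\tau_2=\tau_3]>0$ in every case.
Since $\mu(1\sim2\not\sim3)>0$, \eqref{crit} gives $\rho<1$ for the
normalised dynamics. \qed

\section{Proof of Theorem \ref{T4}}\label{S10}
In Kingman's case, the birth times at the levels $k=2,3,\dots$ form
independent Poisson processes with rates $k-1$. The marked point
process
\[
 \omega:=\{(b(G),k(G)):G\text{ mortal}\}
\]
determines all lifetimes by the \emph{look-down rule}: a line at level
$\ell$ moves to level $\ell+1$ exactly when another line is born at a
level $\le\ell$, and it exits when it reaches infinity. Put
\[
 \omega^*:=\{(-d(G),k(G)):G\text{ mortal}\}.
\]
Proposition 1 of \cite{DKW14} states that the exit times of the lines
born at the levels $k=2,3,\dots$ also form independent Poisson
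processes with rates $k-1$. So $\omega^*$ is distributed like $\omega$.

\begin{lemma}\label{Ldual}
Apply the look-down rule to $\omega^*$. Almost surely, for every mortal
line $G$, the line born at time $-d(G)$ exits at time $-b(G)$.
\end{lemma}
\begin{proof}
The birth times are distinct. So are the exit times, by Theorem
\ref{T3}.1 applied at all rational times. At any time, the lines
present are therefore arranged on the levels in order of decreasing
exit time. In the following counts the immortal line is included. We
have
\begin{equation}\label{k}
 k(G)=\#\{H:b(H)\le b(G),\ d(H)\ge d(G)\}.
\end{equation}
For $b(G)<s\le d(G)$ define
\[
 \ell_G(s):=\#\{H:b(H)\le b(G),\ d(H)\ge s\}.
\]
This number is at most $C_{b(G)}^{s'}$ for any $s'\in(b(G),s)$. It is
thus finite, since a.s.\ $C$ is finite on all intervals of positive
length. Moreover $\ell_G(d(G))=k(G)$, and $\ell_G(s)\uparrow\infty$ as
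$s\downarrow b(G)$, because infinitely many lines are present at time
$b(G)$.

As $s$ decreases through $(b(G),d(G))$, the count $\ell_G(s)$ can change
only at an exit time $s=d(H)$. There it increases by one if
$b(H)<b(G)$, and otherwise it does not change. We claim that for such
an $s$
\begin{equation}\label{rule}
 b(H)<b(G)\quad\Longleftrightarrow\quad k(H)\le\ell_G(s+).
\end{equation}
Indeed, $k(H)=1+\#\mathcal I$ and $\ell_G(s+)=\#\mathcal J$, where
\[
 \mathcal I:=\{H':b(H')<b(H),\ d(H')>s\},\qquad
 \mathcal J:=\{H':b(H')\le b(G),\ d(H')>s\}.
\]
If $b(H)<b(G)$, then $\mathcal I\subset\mathcal J\setminus\{G\}$ and
$G\in\mathcal J$, so $k(H)\le\ell_G(s+)$. If $b(H)>b(G)$, then
$\mathcal J\subset\mathcal I$, so $k(H)>\ell_G(s+)$.

By \eqref{rule}, the path $u\mapsto\ell_G(-u)$, $-d(G)\le u<-b(G)$,
starts at level $k(G)$ and follows the look-down rule driven by
$\omega^*$. It reaches infinity at time $-b(G)$.
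\end{proof}

\subsubsection*{Completion of the proof of Theorem \ref{T4}}
By Lemma \ref{Ldual}, the lifetimes generated by $\omega^*$ are the
reflections of those generated by $\omega$. So the set of lifetimes is
invariant in law under reflection. By \eqref{k} this set determines
$\omega$. Given $\omega$, the mothers are independent, and the mother of
$G$ is uniform among the $k(G)-1$ lines below $G$ at its birth. These
are the lines whose lifetimes strictly contain that of $G$. Reflection
preserves inclusion, so it preserves the law of the family tree.

By \eqref{k}, the lines born at level $2$ are those whose lifetimes are
maximal among the bounded ones. These lifetimes are $(B_n,E_{n+1})$,
$n\in\mathbb Z$, and $\mathcal F$ pairs the right end of each with the
left end of the next. After reflection, $(-E_{n+1},-B_n)$ is followed by
$(-E_n,-B_{n-1})$, which yields the pair $(-B_n,-E_n)$. This proves
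\eqref{rev}. The claim on $C$ follows from
$C_s^t=\#\{G:b(G)\le s,\ d(G)>t\}$, because a fixed time is a.s.\
neither a birth time nor an exit time.

Finally, suppose that \eqref{rev} holds for a coalescent as in Theorem
\ref{T3}. Then $\eta$ is distributed like $\{-B_n:n\in\mathbb Z\}$, by
Theorem \ref{T3}.2. So $\eta$ is Poisson, and $\Lambda=\delta_0$ by
Theorem \ref{T2}. \qed

\end{document}
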